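\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\tilde}

\begin{document}
\title{Conjugacy of Factor Codes is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two factor codes are conjugate if conjugacies of their domains and of their ranges carry one to the other. We show that no algorithm decides whether two given factor codes on one-dimensional shifts of finite type are conjugate, or whether they are eventually conjugate. This is so even for 2-block codes of class degree one from a full shift onto a full shift. The same construction shows that block isomorphism of hidden Markov measures and topological conjugacy of mixing hyperbolic sets are undecidable. We also show that the bound of Petersen, Quas and Shin, minimized over all presentations of a code, cannot be computed. This answers a question raised by Allahbakhshi and Quas. The main ingredient is a Bowen--Franks module, over a product of two free groups, which can be recovered from the code.
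\end{abstract}

\section{Introduction}

By a theorem of Kim and Roush~\cite{KR88}, there is an algorithm that decides whether two shifts of finite type are shift equivalent in the sense of Williams~\cite{williams}, that is, whether all their sufficiently high powers are conjugate. The same is true of sofic shifts~\cite{BK,KR90}. Conjugacy is a strictly finer relation~\cite{KR99}, and whether it can be decided is a central open problem of symbolic dynamics. We consider the relative form of these problems. One is given factor codes $\pi:X\to Y$ and $\pi':X'\to Y'$ on shifts of finite type, and asks whether there are conjugacies $X\to X'$ and $Y\to Y'$ which carry $\pi$ to $\pi'$. When $Y$ and $Y'$ are single points this is the problem of Williams.

Much of the theory of factor codes consists of finding invariants for this relation. Finite-to-one codes have a degree~\cite{lm}, and were classified up to almost topological equivalence by Adler, Kitchens and Marcus~\cite{AKM}. Infinite-to-one codes, which arise in the study of hidden Markov chains~\cite{BP} and of Hausdorff dimension~\cite{GP}, have been harder to understand. Allahbakhshi and Quas~\cite{AQ} introduced the class degree of such a code and proved that it bounds the number of ergodic measures of relative maximal entropy over a fully supported ergodic measure. The bound was extended to relative equilibrium states in~\cite{AAY}. Yoo~\cite{yoo} then showed that every factor code on an irreducible shift of finite type is a code of class degree one followed by a finite-to-one code. It is natural to ask whether the known invariants can be completed to a classification, at least in class degree one.

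We show that no effective classification exists. Conjugacy of factor codes is undecidable, and so, in contrast with the theorem of Kim and Roush, is eventual conjugacy (Theorem~\ref{thm:main}). The codes we use are 2-block codes of class degree one from a full shift onto a full shift, so the difficulty does not come from the classification of the domains or of the ranges.

The construction settles two classification problems in which no factor code is given. The first concerns hidden Markov measures. Equality of two such measures with rational transition probabilities can be tested by linear algebra~\cite{BP}. We show that it is undecidable whether some conjugacy carries one to the other. The second concerns hyperbolic sets. For hyperbolic toral automorphisms, topological conjugacy amounts to conjugacy in $\mathrm{GL}_n(\Z)$, which is decidable~\cite{grunewald}. We show that it is undecidable for mixing hyperbolic sets homeomorphic to the product of a Cantor set and a torus (Theorem~\ref{thm:hyp}).

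We also answer an algorithmic question from~\cite{AQ}. The class degree was introduced to replace a bound of Petersen, Quas and Shin~\cite{pqs} which depends on the presentation of the code. Allahbakhshi and Quas noted that one could instead minimize that bound over all presentations, but that no algorithm for the minimum was known. Theorem~\ref{thm:min} shows that there is none.

Undecidability of conjugacy was previously known for multidimensional shifts of finite type (see~\cite{JV}) and for one-dimensional cellular automata~\cite{JK,salo}. Those results use a second direction of space, or the iterates of the automaton, to carry out a computation. A factor code offers neither, since its domain and range may be recoded independently. We know of no earlier undecidability result for the relations studied here. Our theorems do not settle the problem of Williams itself.

The proof attaches two codes to a finite presentation of a group. They are conjugate if the group is trivial and are not conjugate if it is infinite. Several ingredients are borrowed. The passage from a presentation to a subgroup of a product of free groups is due to Mihailova~\cite{mihailova}, and its use together with the Adian--Rabin theorem is due to Miller (see~\cite{miller}). Signed matrices are hidden inside positive ones by a variant of a device of Turakainen~\cite{turakainen}. The description of group extensions by matrices over a group ring, and the resulting version of the Bowen--Franks group~\cite{BF}, go back to Parry; see~\cite{BSu,BSch}. What is new is the recovery of this invariant from the image of a single measure, and the construction of an actual conjugacy from the solution of a linear equation in the group ring.

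\section{Background}

All shift spaces are one-dimensional and two-sided, and $\sigma$ denotes the shift. We follow the terminology of~\cite{lm} and write SFT for shift of finite type. As in~\cite{AQ}, a \textsf{factor triple} $(X,Y,\pi)$ consists of an SFT $X$ and a factor code $\pi$ from $X$ onto $Y$. Two triples $(X,Y,\pi)$ and $(X',Y',\pi')$ are \textsf{conjugate} if there are conjugacies $\phi:X\to X'$ and $\psi:Y\to Y'$ with $\pi'\phi=\psi\pi$. They are \textsf{eventually conjugate} if, for all large $q$, this holds with $\sigma$ replaced by $\sigma^q$. Invariant measures $\nu$ on $Y$ and $\nu'$ on $Y'$ are \textsf{block isomorphic} if some conjugacy $Y\to Y'$ carries $\nu$ to $\nu'$.

We need only one fact about class degree~\cite[Section 4]{AQ}. Let $X$ be 1-step, $\pi$ be 1-block and $Y$ be irreducible. Then $\pi$ has class degree one if there are a $Y$-block $w$, an interior coordinate and a symbol $a$ such that every preimage of $w$ can be changed, keeping its first and last symbols, to a preimage with $a$ at that coordinate.

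Graphs are finite and directed, and may have multiple edges. A graph is \textsf{uniform} if it has the same positive number of edges from $i$ to $j$ for all vertices $i$ and $j$. Numbering the edges from $i$ to $j$, and recording the terminal vertex and the number of each edge, gives the following.

\begin{fact}\label{fact:uniform}
The edge shift of a uniform graph is conjugate to a full shift, by a 1-block code with a 2-block inverse. Its measure of maximal entropy gives equal mass to all paths of a given length.
\end{fact}

We write $J$ for a matrix of ones, of whatever size the context requires, $\one$ for a column of ones, and
\[
\Delta=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Then $\Delta^2=2\Delta$. For every matrix $B$, the row sums and column sums of $B\otimes\Delta$ vanish, so $J(B\otimes\Delta)=0$ and $(B\otimes\Delta)J=0$. Hence for $m\times m$ matrices $s_1,\dots,s_n$ and a number $\kappa$,
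\begin{equation}\label{eq:product}
\prod_{i=1}^n(\kappa J+s_i\otimes\Delta)=\kappa^n(2m)^{n-1}J+2^{n-1}(s_1\cdots s_n)\otimes\Delta .
\end{equation}
Apart from additional zeros, the eigenvalues of this product are $(2m\kappa)^n$ and $2^n$ times the eigenvalues of $s_1\cdots s_n$.

We use three known theorems. The first is obtained by applying \cite[Lemma 7.1.3]{lm}, and its analogue for in-splittings, repeatedly.

\begin{thm}\label{thm:split}\cite[Section 7.1]{lm}
Let $\psi$ be a 1-block conjugacy between the edge shifts of two irreducible graphs. After finitely many out-splittings and in-splittings of each graph, there is a graph isomorphism which commutes with $\psi$ and the 1-block amalgamation codes.
\end{thm}

\begin{thm}[Adian--Rabin]\label{thm:AR}\cite{rabin}, \cite[Section 3]{miller}
There is a computable sequence of finite presentations, each defining a group which is either trivial or infinite, such that no algorithm decides which terms define the trivial group.
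\end{thm}

\begin{thm}\label{thm:paterson}\cite{paterson}
No algorithm decides, given finitely many $3\times3$ integer matrices, whether some product of them is zero.
\end{thm}

\section{A Module Determined by Periodic Data}

Let $G$ be a group. A \textsf{$G$-graph} is a graph with a label $\gamma(e)\in G$ on each edge. The label $\gamma(w)$ of a path is the product of the labels of its edges, taken in order. The matrix of the $G$-graph has as its $(i,j)$ entry the formal sum of the labels on the edges from $i$ to $j$. Every square matrix $B$ over $\Z_+G$ arises in this way, and we write $Y_B$ for the corresponding edge shift. The system $(Y_B,\sigma^q)$ corresponds to $B^q$.

\begin{defn}
Let $B$ be an $n\times n$ matrix over $\Z_+G$. Its \textsf{Bowen--Franks module} is the right $\F_7G$-module
\[
\BF(B)=(\F_7G)^n\big/(I-B)(\F_7G)^n .
\]
We say $B$ is \textsf{full} if, for each entry of $B$, the group elements occurring in that entry generate $G$ as a semigroup.
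\end{defn}

The prime $7$ is chosen only to simplify the proof of Lemma~\ref{lem:BF}.

\begin{lem}\label{lem:split}
Suppose that $B$ and $B'$ have irreducible graphs and that there is a 1-block conjugacy $Y_B\to Y_{B'}$ which preserves labels. Then $\BF(B)\cong\BF(B')$.
\end{lem}

\begin{proof}
When a $G$-graph is split, give each new edge the label of the edge it came from. The old and new matrices then have the form $DE$ and $ED$, where one factor is a zero-one division matrix and the other records the labeled edges. Left multiplication by $E$ and by $D$ induces mutually inverse maps between the cokernels of $I-DE$ and $I-ED$. So splitting does not change the module. The isomorphism given by Theorem~\ref{thm:split} preserves the inherited labels, because it commutes with the given conjugacy.
\end{proof}

The next proposition is a Liv\v{s}ic-type statement, in the spirit of~\cite{parry}, in which only traces are assumed to agree.

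\begin{prop}\label{prop:trace}
Let $G$ be a subgroup of $\mathrm{GL}_m(\Q)$ acting semisimply on $\Q^m$. Let $B$ and $B'$ be full matrices over $\Z_+G$, with labelings $\gamma$ and $\gamma'$. Let $\psi:Y_B\to Y_{B'}$ be a conjugacy such that
\[
\tr\gamma(w)=\tr\gamma'(w')
\]
whenever $w$ and $w'$ are cycles of equal length with $\psi(w^\infty)=w'^\infty$. Then there is an automorphism $\theta$ of $G$ with $\BF(\theta B)\cong\BF(B')$. In particular, $\BF(B)$ has a non-zero finite submodule if and only if $\BF(B')$ has one.
\end{prop}

\begin{proof}
Composing with a power of the shift, we may assume that $\psi$ has no memory. Then $\psi$ is a 1-block code on some higher block graph $\mathcal H$ of $B$. An edge $f$ of $\mathcal H$ is a path in the graph of $B$. Let $\alpha(f)$ be the label of the first edge of this path, and let $\alpha'(f)=\gamma'(\psi f)$. Write $C$ and $C'$ for the matrices of $\mathcal H$ with these two labelings. By Lemma~\ref{lem:split},
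\[
\BF(\theta C)\cong\BF(\theta B)\quad\text{for every automorphism }\theta,\qquad \BF(C')\cong\BF(B').
\]

Choose a loop $e$ in the graph of $B$. Let $o$ be the vertex of $\mathcal H$ visited by $e^\infty$, and write $\psi(e^\infty)=e'^\infty$. Let $\mathcal L$ be the monoid of cycles of $\mathcal H$ based at $o$. We claim that $\alpha(\mathcal L)=\alpha'(\mathcal L)=G$.

Fix $r$ larger than the block length of $\mathcal H$ plus the window of $\psi^{-1}$. Let $w$ be any cycle based at the vertex of $e'$. The point $\psi^{-1}\big((e'^rwe'^r)^\infty\big)$ is at $o$ at time $0$. It therefore gives an element of $\mathcal L$ on which $\alpha'$ takes the value $\gamma'(e')^r\gamma'(w)\gamma'(e')^r$. Since $B'$ is full, $\gamma'(w)$ ranges over all of $G$, and so $\alpha'(\mathcal L)=G$. The points $(e^rwe^r)^\infty$ show in the same way that $\alpha(\mathcal L)=G$.

Thus $\alpha$ and $\alpha'$ are semisimple representations of $\mathcal L$ on $\Q^m$, and by hypothesis they have the same character. Such representations are isomorphic~\cite[Chapter XVII, \S3]{lang}. So there is $U\in\mathrm{GL}_m(\Q)$ with $\alpha'=U\alpha U^{-1}$ on $\mathcal L$. Since both images are $G$, the map $\theta(g)=UgU^{-1}$ is an automorphism of $G$.

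For each vertex $i$ of $\mathcal H$ choose a path $p_i$ from $o$ to $i$, and put $b_i=\theta\alpha(p_i)^{-1}\alpha'(p_i)$. Let $f$ be an edge from $i$ to $j$, and let $p$ be a path from $j$ to $o$. The labelings $\theta\alpha$ and $\alpha'$ agree on both $p_ifp$ and $p_jp$. Dividing one of these equalities by the other gives
\[
\alpha'(f)=b_i^{-1}\,\theta\alpha(f)\,b_j .
\]
Hence $C'$ is the conjugate of $\theta C$ by the diagonal matrix with entries $b_i$, and $\BF(\theta C)\cong\BF(C')$. The last assertion follows because $\BF(\theta B)$ is $\BF(B)$ with the action of $G$ twisted by an automorphism.
\end{proof}

\section{The Codes of a Group Presentation}

Throughout this section we fix a finite presentation
\[
\Gamma=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle .
\]
We may assume $n\geq2$, by adding generators together with relators that kill them. We construct two $G$-graphs and then two factor codes. Every step of the construction is effective.

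The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. Identify $x_j$ with $a^jba^{-j}$, so that $x_1,\dots,x_n$ freely generate a subgroup $F$ of $\mathrm{SL}_2(\Z)$. This subgroup does not contain $-I$. It acts irreducibly on $\Q^2$, since $x_1$ and $x_2$ are unipotent with different fixed lines. Let
\[
G_0=F\times F,\qquad G=(\pm F)\times(\pm F),
\]
regarded as groups of block diagonal $4\times4$ matrices. Then $G$ acts semisimply on $\Q^4$. Also $G=G_0\times K$, where $K$ is the central subgroup of order four generated by $\tau_1=(-I,I)$ and $\tau_2=(I,-I)$.

Let $h_1,\dots,h_k$ be the elements $(x_j,x_j)$ and $(1,r_i)$ of $G_0$, and let $H$ be the subgroup they generate. It contains $(1,ur_iu^{-1})$ for all $u\in F$, and so
\[
H=\{(u,v)\in F\times F\colon u=v\text{ in }\Gamma\}.
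\]
The map $(u,v)\mapsto u^{-1}v$ induces a bijection from $H\backslash G_0$ to $\Gamma$. Let $g_1,\dots,g_l$ be the elements $(x_j,1)$ and $(1,x_j)$, which generate $G_0$.

Define square matrices $N$ and $N'$ over $\Z G_0$, indexed by $0,1,\dots,k+l$. All rows are zero except row $0$, which is
\begin{align*}
&(0,\ h_1-1,\dots,h_k-1,\ g_1-1,\dots,g_l-1)&&\text{for }N,\\
&(0,\ h_1-1,\dots,h_k-1,\ 0,\dots,0)&&\text{for }N'.
\end{align*}
Both matrices have square zero. Put $M=I+N$ and $M'=I+N'$. Let
\[
S=K\cdot\{1,h_1^{\pm1},\dots,h_k^{\pm1},g_1^{\pm1},\dots,g_l^{\pm1}\},\qquad
\lambda=\sum_{s\in S}s,\qquad \eta=(1-\tau_1)(1-\tau_2),
\]
where the sums are formal sums in $\Z G$. The element $\eta$ is central and $\eta^2=4\eta$. Finally set
\begin{equation}\label{eq:A}
A=7\lambda J+\eta M\otimes\Delta,\qquad A'=7\lambda J+\eta M'\otimes\Delta .
\end{equation}
In every entry of $A$ or $A'$, each element of $S$ has coefficient $6$, $7$ or $8$, and no other element occurs. So these are matrices over $\Z_+G$. They are full, and so are their powers, because $1\in S$. We write $\gamma$ and $\gamma'$ for the labelings, and $V$ for the common vertex set $\{0,\dots,k+l\}\times\{1,2\}$.

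\begin{lem}\label{lem:BF}
Let $q$ be prime to $7$. Then $\BF(A^q)$ has a non-zero finite submodule. If $\Gamma$ is infinite then $\BF(A'^q)$ has none.
\end{lem}

\begin{proof}
Work modulo $7$. The element $e=\eta/4$ is a central idempotent, and $e\F_7G$ is a copy of $\F_7G_0$ on which $\tau_1$ and $\tau_2$ act as $-1$. The matrix $\Delta/2$ is an idempotent of rank one. Since $8\equiv1$, we have $A=eM\otimes(\Delta/2)$.

Consider the idempotent $eI\otimes(\Delta/2)$. On its kernel, $I-A^q$ is the identity. Its image is a copy of $(\F_7G_0)^{1+k+l}$, on which $I-A^q$ acts as $I-M^q=-qN$. So $\BF(A^q)$ is the cokernel of $N$, and likewise $\BF(A'^q)$ is the cokernel of $N'$.

The quotient of $\F_7G_0$ by the right ideal generated by the elements $h_i-1$ is the permutation module $\F_7[H\backslash G_0]$. If the elements $g_j-1$ are added, the quotient is $\F_7$. Thus
\[
\BF(A^q)\cong\F_7\oplus(\F_7G_0)^{k+l},\qquad
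\BF(A'^q)\cong\F_7[H\backslash G_0]\oplus(\F_7G_0)^{k+l}.
\]
If $\Gamma$ is infinite, the second is the permutation module of a $G_0$-set all of whose orbits are infinite. A non-zero element has finite non-empty support, and so has an infinite orbit.
\end{proof}

We now turn the two $G$-graphs into factor codes. Fix an integer $\kappa$ larger than the absolute value of every entry of every matrix in $S$. To an edge $e$ with label $s\in S$ assign the positive $8\times8$ matrix
\[
\Lambda(e)=\kappa J+s\otimes\Delta .
\]
Next add $64$ new edges, called \textsf{probes}, from each vertex to each vertex. They are labeled by the pairs $(i,j)$ with $1\leq i,j\leq8$. To a probe $e$ with label $(i,j)$ assign the positive matrix of rank one
\[
\Lambda(e)=(\one+\mathbf e_i)(\one+\mathbf e_j)^{\mathsf T},
\]
where $\mathbf e_1,\dots,\mathbf e_8$ is the standard basis. For a path $w$, let $\Lambda(w)$ be the product of the matrices of its edges.

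\begin{defn}\label{defn:codes}
Let $Y$ be the edge shift of the graph of $A$ with the probes added. Let $X$ be the edge shift of the following graph on $V\times\{1,\dots,8\}$: over each edge $e$ of $Y$ from $p$ to $p'$ there are $\Lambda(e)_{ij}$ edges from $(p,i)$ to $(p',j)$. Let $\pi:X\to Y$ send each edge to the edge below it, and let $\nu$ be the image under $\pi$ of the measure of maximal entropy of $X$. Define $X'$, $Y'$, $\pi'$ and $\nu'$ in the same way from $A'$.
\end{defn}

Thus $Y_A$ is the set of points of $Y$ containing no probe, and similarly for $Y_{A'}$.

\begin{prop}\label{prop:full}
The graphs of $X$, $Y$ and $Y_A$ are uniform, and have the same adjacency matrices as those of $X'$, $Y'$ and $Y_{A'}$ respectively. The codes $\pi$ and $\pi'$ are onto and have class degree one.
\end{prop}

\begin{proof}
The coefficients of $\eta$ add up to zero, so each entry of $A$ or $A'$ has $7|S|$ terms. This proves the claims about $Y_A$ and $Y$.

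Let $\rho$ be the ring homomorphism which evaluates a formal sum in $\Z G$ as a $4\times4$ matrix. Then $\rho(\lambda)=0$, because $S$ is invariant under $\tau_1\tau_2=-I$. Also $\rho(\eta)=0$, because $\rho(\tau_1+\tau_2)=0$ and $\rho(1+\tau_1\tau_2)=0$. So $\rho$ kills every entry of $A$ and $A'$. The $64$ probe matrices add up to $81J$. Hence the sum of $\Lambda(e)$ over the edges from $p$ to $p'$ is $(7|S|\kappa+81)J$, for all $p$ and $p'$, which proves the claim about $X$.

All the matrices $\Lambda(e)$ are positive. So $\pi$ is onto, and any lift of a path of length five can be rerouted through a prescribed lift of the middle edge without changing its first and last edges. The same holds for $\pi'$.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{thm:yes}
Suppose that $\Gamma$ is trivial. Then there is a conjugacy $\psi:Y\to Y'$, together with a sliding block rule which assigns to each $y\in Y$ a family of disjoint intervals of bounded length, called \textsf{windows}, such that:
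\begin{enumerate}[(a)]
\item outside the windows, $y_i$ and $(\psi y)_i$ have the same label;
\item on each window, $y$ and $\psi y$ contain no probe and have the same product of labels.
\end{enumerate}
Moreover, the triples $(X,Y,\pi)$ and $(X',Y',\pi')$ are conjugate.
\end{thm}

\begin{proof}
Call a vertex \textsf{early} if its first coordinate is at most $k$, and \textsf{late} otherwise. In the corresponding block form,
\[
M=\begin{pmatrix}M_0&D\\0&I\end{pmatrix},\quad
M'=\begin{pmatrix}M_0&0\\0&I\end{pmatrix},\quad
A=\begin{pmatrix}P&T\\7\lambda J&Q\end{pmatrix},\quad
A'=\begin{pmatrix}P&T'\\7\lambda J&Q\end{pmatrix},
\]
where
\[
P=7\lambda J+\eta M_0\otimes\Delta,\quad Q=7\lambda J+\eta I\otimes\Delta,\quad
T=7\lambda J+\eta D\otimes\Delta,\quad T'=7\lambda J .
\]
We build the conjugacy in four stages.

\medskip\noindent\textbf{Stage 1.} We claim that there are $\ell\geq1$ and matrices $W$, $Z^+$, $Z^-$ over $\Z_+G$ such that
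\begin{equation}\label{eq:split}
P^\ell T=W+PZ^++Z^-Q,\qquad P^\ell T'=W+PZ^-+Z^+Q,
\end{equation}
and such that $Z^+$ and $Z^-$ have the same row sums and the same column sums.

The set of $g\in G_0$ for which $g-1$ lies in the right ideal $\sum_i(h_i-1)\Z G_0$ is a subgroup, by the identities
\[
uv-1=(u-1)v+(v-1),\qquad u^{-1}-1=-(u-1)u^{-1}.
\]
It contains $H$, which equals $G_0$ because $\Gamma$ is trivial. Hence there is a matrix $Z_0$ over $\Z G_0$ with
\[
(M_0-I)Z_0=D .
\]
This is the only place where the hypothesis is used. Since $M_0D=D$, we have for all $i\geq0$
\begin{equation}\label{eq:diff}
P^iT-P^iT'=8^i\,\eta D\otimes\Delta .
\end{equation}
Put $Z=8^{\ell-1}\eta Z_0\otimes\Delta$. Then
\[
PZ-ZQ=8^\ell\,\eta(M_0-I)Z_0\otimes\Delta=P^\ell T-P^\ell T'.
\]
Write $Z=Z^+-Z^-$ by separating positive and negative coefficients. The row and column sums of $Z$ vanish, so those of $Z^+$ and $Z^-$ agree. With $W=P^\ell T-PZ^+-Z^-Q$, both equations in~\eqref{eq:split} hold.

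It remains to make $W$ non-negative. We have
\[
W=(2k+2)^\ell(7\lambda)^{\ell+1}J+8^{\ell-1}W_0,
\]
where $W_0$ is a matrix over $\Z G$ which does not depend on $\ell$. The set $S$ contains $1$ and generates $G$ as a semigroup. So for large $\ell$, each of the finitely many group elements occurring in $W_0$ has coefficient at least $14^\ell$ in every entry of the first term. Thus $W$ is non-negative for large $\ell$.

\medskip\noindent\textbf{Stage 2.} We divide the points of $Y$ and $Y'$ into pieces which can be changed independently.

The edges counted by $P$ and $Q$ are called $P$-edges and $Q$-edges. Those counted by $T$ or $T'$ are \textsf{transitions}. The remaining edges, namely the probes and the edges from late to early vertices, are \textsf{connectors}. The two graphs differ only in their transitions. A connector is specified by its endpoints and a \textsf{type}, consisting of its label and a copy number. The list of types depends only on whether the endpoints are early or late.

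An \textsf{excursion} is a path $utv$ in which $u$ consists of $P$-edges, $t$ is a transition and $v$ consists of $Q$-edges. Here $u$ may be empty or left-infinite, and $v$ may be empty or right-infinite. Every transition in a point lies in a unique maximal excursion. Distinct maximal excursions are disjoint, and each finite end of one is adjacent to a connector.

A finite end can be moved freely among the early vertices (on the left) or the late vertices (on the right), by changing the endpoint of the adjacent connector and keeping its type. So we may replace all maximal excursions in a point, simultaneously and independently, by other excursions occupying the same coordinates. The maximal excursions of the new point are the ones we inserted.

\medskip\noindent\textbf{Stage 3.} We match the excursions of $Y$ with those of $Y'$.

A matrix over $\Z_+G$ can be represented by a finite set of \textsf{arrows}, each with a source, a target and a label in $G$. Two sets with the same matrix admit a bijection preserving all three. If only the row sums agree, there is a bijection preserving source and label. If only the column sums agree, there is one preserving target and label.

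Let $\mathcal W$, $\mathcal Z^+$ and $\mathcal Z^-$ represent $W$, $Z^+$ and $Z^-$. An arrow of $\mathcal W$ is considered to occupy $\ell+1$ coordinates, and an arrow of $\mathcal Z^\pm$ to occupy $\ell$ coordinates. Call an excursion \textsf{long} if it has at least $\ell$ $P$-edges. Its \textsf{core} consists of the last $\ell$ of these and the transition.

By the first equation in~\eqref{eq:split}, we may identify the cores in $Y$, preserving source, target and label, with the objects of three kinds: an arrow of $\mathcal W$; a $P$-edge followed by an arrow of $\mathcal Z^+$; an arrow of $\mathcal Z^-$ followed by a $Q$-edge. The long excursions of $Y$ then correspond bijectively to the formal paths $uzv$, with $u$ made of $P$-edges and $v$ of $Q$-edges, in which
\[
z\in\mathcal W,\qquad\text{or}\quad z\in\mathcal Z^+\text{ and }u\neq\emptyset,\qquad\text{or}\quad z\in\mathcal Z^-\text{ and }v\neq\emptyset .
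\]
By the second equation, the long excursions of $Y'$ have the same description with $\mathcal Z^+$ and $\mathcal Z^-$ exchanged.

Fix a bijection $\alpha:\mathcal Z^+\to\mathcal Z^-$ preserving source and label, and a bijection $\beta:\mathcal Z^-\to\mathcal Z^+$ preserving target and label. By~\eqref{eq:diff}, $P^iT$ and $P^iT'$ have the same column sums. So for each $i$ we may also fix a bijection $\delta_i$, preserving target and label, from the paths counted by $P^iT$ to those counted by $P^iT'$. Match the excursions of $Y$ to those of $Y'$ by the following rules.
\begin{enumerate}[(i)]
\item If $z\in\mathcal W$, or if $z\in\mathcal Z^\pm$ and both $u$ and $v$ are non-empty, match $uzv$ with the same formal path.
\item If $z\in\mathcal Z^+$ and $u\neq\emptyset$, match $uz$ with $u\,\alpha(z)$.
\item If $z\in\mathcal Z^-$ and $v\neq\emptyset$, match $zv$ with $\beta(z)\,v$.
\item If $utv$ has $i<\ell$ $P$-edges, match it with $\delta_i(ut)\,v$.
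\end{enumerate}
Comparing the two descriptions shows that every excursion of $Y$, and every excursion of $Y'$, is matched exactly once.

The window of an excursion is defined as follows. In rule (iv) it is the interval occupied by $ut$. For $z\in\mathcal W$ it is the interval occupied by $z$. For $z\in\mathcal Z^\pm$ it is the interval occupied by $z$, the last edge of $u$ and the first edge of $v$, where these edges exist. Matched excursions agree outside the window and have the same product of labels on it. The window has length at most $\ell+2$, and it and its new contents are determined by the coordinates within distance $\ell+2$ of the transition.

Replace every maximal excursion of $y$ by its match, as in Stage 2. This defines a continuous bijection $\psi:Y\to Y'$ which commutes with $\sigma$ and satisfies (a) and (b).

\medskip\noindent\textbf{Stage 4.} We lift $\psi$ to $X$.

A point of $X$ over $y$ is a sequence of triples $(i_n,i_{n+1},c_n)$ with $i_n\in\{1,\dots,8\}$ and $1\leq c_n\leq\Lambda(y_n)_{i_ni_{n+1}}$. This description depends only on the labels of $y$. Outside the windows we leave the triples unchanged, which is possible by (a).

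Let $w$ and $w'$ be the contents of a window in $y$ and in $\psi y$. By (b) and~\eqref{eq:product} we have $\Lambda(w)=\Lambda(w')$. So there is a bijection from the lifts of $w$ to the lifts of $w'$ which preserves the indices in $\{1,\dots,8\}$ at both ends. Choose one for each of the finitely many pairs $(w,w')$, and apply it in each window. The resulting map $\phi:X\to X'$ is continuous, commutes with $\sigma$, and maps $\pi^{-1}(y)$ bijectively onto $\pi'^{-1}(\psi y)$ for every $y$. So it is a conjugacy with $\pi'\phi=\psi\pi$.
\end{proof}

Equation~\eqref{eq:diff} does not need $\Gamma$ to be trivial, and every excursion in a periodic point is finite. Applying rule (iv) for all $i$ therefore gives the following, which shows that counting periodic points can never distinguish the two codes.

\begin{obs}
For every $\Gamma$ there is a shift-commuting bijection between the periodic points of $Y$ and those of $Y'$ such that corresponding fibres contain the same number of points of each period.
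\end{obs}

\section{Undecidability of Conjugacy}

We can now state the main theorem. In it, $\mu$ denotes the uniform Bernoulli measure on $X$.

\begin{thm}\label{thm:main}
Consider pairs $\pi,\pi'$ of 2-block codes of class degree one from a full shift $X$ onto a full shift $Y$, where the alphabets are part of the input. Each of the following questions is undecidable.
\begin{enumerate}[(a)]
\item Are $(X,Y,\pi)$ and $(X,Y,\pi')$ conjugate?
\item Are $(X,Y,\pi)$ and $(X,Y,\pi')$ eventually conjugate?
\item Are the hidden Markov measures $\pi\mu$ and $\pi'\mu$ block isomorphic?
\end{enumerate}
\end{thm}

The theorem will follow from Theorem~\ref{thm:yes} and the next proposition, which uses the notation of Definition~\ref{defn:codes}.

\begin{prop}\label{prop:no}
Let $q$ be prime to $7$. Suppose there is a homeomorphism $\psi:Y\to Y'$ which commutes with $\sigma^q$ and carries $\nu$ to $\nu'$. Then $\Gamma$ is finite.
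\end{prop}

\begin{proof}
Let $w$ be a cycle of $Y$ whose length $n$ is a multiple of $q$. Write $\psi(w^\infty)=w'^\infty$, where $w'$ has length $n$. Let $E(w)$ be the set of non-zero eigenvalues of $\Lambda(w)$. We first show that $E(w)=E(w')$.

Let $r$ be the number of edges leaving a vertex in the graph of $X$ or $X'$. By Fact~\ref{fact:uniform} and Proposition~\ref{prop:full}, every path $u$ of $Y$ satisfies
\[
\nu[u]=\frac{\one^{\mathsf T}\Lambda(u)\one}{8|V|\,r^{|u|}},
\]
and the same formula holds for $\nu'$. So for fixed paths $u$ and $v$ which can precede and follow $w$, the sequence
\[
j\longmapsto r^{jn}\,\nu[uw^jv]
\]
is a constant multiple of $\one^{\mathsf T}\Lambda(u)\Lambda(w)^j\Lambda(v)\one$. For large $j$ it is a linear combination of sequences $j^c\zeta^j$ with $\zeta\in E(w)$, and such an expression is unique.

Every $\zeta\in E(w)$ actually occurs for some $u$ and $v$. Indeed, as $u$ and $v$ range over the probes, the vectors $\one^{\mathsf T}\Lambda(u)$ and $\Lambda(v)\one$ span the spaces of all rows and all columns. So the span of these sequences contains $j\mapsto\tr\Lambda(w)^j$. The same statements hold for $w'$ and $\nu'$.

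Choose $a$ so that each coordinate of an image under $\psi$ or $\psi^{-1}$ is determined by the coordinates within distance $an$ of it. Consider a cylinder $[u'w'^jv']$ of $Y'$, with $w'^j$ starting at coordinate $0$ and $j\geq4a$. Any $y$ in its preimage agrees with $w^\infty$ on $[an,(j-a)n)$. For points with this property, membership in the preimage depends only on the blocks of $y$ on
\[
[-|u'|-an,\ an)\qquad\text{and}\qquad[(j-a)n,\ jn+|v'|+an).
\]
Since $\psi$ commutes with $\sigma^n$, the set $\mathcal U$ of permitted pairs of blocks does not depend on $j$. Therefore
\[
\nu'[u'w'^jv']=\sum_{(u,v)\in\mathcal U}\nu[uw^{j-2a}v]\qquad(j\geq4a).
\]
It follows that $E(w')\subseteq E(w)$, and equality holds by symmetry.

If $w$ contains a probe then $\Lambda(w)$ has rank one, so $E(w)$ has one element. If $w$ contains no probe then, by~\eqref{eq:product}, $E(w)$ consists of $(8\kappa)^n$ and $2^n$ times the eigenvalues of $\gamma(w)$. The first of these is the Perron eigenvalue of a positive matrix, and so differs from the others. Thus $w$ contains no probe if and only if $w'$ contains none. Periodic points are dense in $Y_A$ and $Y_{A'}$, so $\psi$ restricts to a conjugacy from $(Y_A,\sigma^q)$ to $(Y_{A'},\sigma^q)$.

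For cycles without probes we also find that $\gamma(w)$ and $\gamma'(w')$ have the same set of eigenvalues. For an element of $G$, the values of $\zeta+\zeta^{-1}$ on this set are the traces of its two diagonal blocks. So the set of eigenvalues determines the trace, and $\tr\gamma(w)=\tr\gamma'(w')$.

Proposition~\ref{prop:trace} now applies to $A^q$ and $A'^q$. By Lemma~\ref{lem:BF}, $\BF(A^q)$ has a non-zero finite submodule. Hence so does $\BF(A'^q)$, and by the same lemma $\Gamma$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Definition~\ref{defn:codes} to the presentations of Theorem~\ref{thm:AR}. By Fact~\ref{fact:uniform} and Proposition~\ref{prop:full}, we may recode effectively so that $\pi$ and $\pi'$ are 2-block codes of class degree one between the same two full shifts. Then $\nu=\pi\mu$ and $\nu'=\pi'\mu$.

The measure $\mu$ is the unique measure of maximal entropy for every power of $\sigma$. So a conjugacy $(\phi,\psi)$ between the $q$th powers of the two triples satisfies $\phi\mu=\mu$, and hence $\psi\nu=\nu'$.

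If $\Gamma$ is trivial, Theorem~\ref{thm:yes} shows that all three questions have the answer yes. If $\Gamma$ is infinite, Proposition~\ref{prop:no} shows that all three have the answer no. An algorithm for any one of them would contradict Theorem~\ref{thm:AR}.
\end{proof}

One can check by a finite search whether there is a conjugacy of triples in which $\phi$, $\psi$ and their inverses have a given block length. This gives the following.

\begin{cor}
No computable function of the alphabet sizes bounds the block length needed to conjugate two conjugate 2-block codes between full shifts.
\end{cor}

We turn to hyperbolic sets. Let $Y$ be a full shift, and regard points of $\TT^8=\R^8/\Z^8$ as row vectors. Given matrices $\Theta(a,b)\in\mathrm{GL}_8(\Z)$ indexed by pairs of symbols, define
\begin{equation}\label{eq:skew}
f:Y\times\TT^8\to Y\times\TT^8,\qquad f(y,t)=\big(\sigma y,\ t\,\Theta(y_{-1},y_0)\big).
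\end{equation}
Call $f$ \textsf{hyperbolic} if there is a splitting $\R^8=E^u\oplus E^s$ such that every $\Theta(a,b)$ preserves and expands $E^u$, and preserves and contracts $E^s$. Realize $Y$ as an affine horseshoe in the plane. Then a hyperbolic $f$ is the restriction, to a locally maximal hyperbolic set, of a piecewise affine diffeomorphism between open subsets of $\R^2\times\TT^8$.

\begin{thm}\label{thm:hyp}
No algorithm decides whether two given topologically mixing hyperbolic maps of the form~\eqref{eq:skew} are topologically conjugate.
\end{thm}

\begin{proof}
Given a presentation from Theorem~\ref{thm:AR}, choose a symmetric matrix $L\in\mathrm{SL}_2(\Z)$ with positive entries whose larger eigenvalue exceeds the norm of every matrix in $S$. Define
\[
f(y,t)=\big(\sigma y,\ t(L\otimes\gamma(y_0))\big)\quad\text{on }Y_A\times\TT^8,
\]
and define $f'$ on $Y_{A'}\times\TT^8$ in the same way. By Fact~\ref{fact:uniform} these maps can be put in the form~\eqref{eq:skew}. Since $S=S^{-1}$, they are hyperbolic, with $E^u$ and $E^s$ the tensor products of the eigenlines of $L$ with $\R^4$.

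The eigenlines are irrational, so $E^u$ is dense in $\TT^8$. The $n$th image of a ball in a fibre contains a disc parallel to $E^u$ whose radius tends to infinity with $n$, uniformly in $y$. Since the base is mixing, $f$ and $f'$ are mixing.

Suppose $\Gamma$ is trivial, and let $\psi$ be as in Theorem~\ref{thm:yes}. It maps $Y_A$ onto $Y_{A'}$. If the coordinate $0$ lies in a window of $y$ which begins at $j$, put
\[
b(y)=\gamma(y_{[j,0)})^{-1}\,\gamma'\big((\psi y)_{[j,0)}\big),
\]
and otherwise put $b(y)=1$. Then $b$ is locally constant. Properties (a) and (b) give
\[
\gamma'((\psi y)_0)=b(y)^{-1}\gamma(y_0)\,b(\sigma y).
\]
So $(y,t)\mapsto\big(\psi y,\ t(I\otimes b(y))\big)$ conjugates $f$ to $f'$.

Conversely, suppose a homeomorphism conjugates $f$ to $f'$. The fibres are the connected components, so it induces a conjugacy $\psi:Y_A\to Y_{A'}$. If $\psi(w^\infty)=w'^\infty$ with $|w|=|w'|=n$, then the toral automorphisms $L^n\otimes\gamma(w)$ and $L^n\otimes\gamma'(w')$ are topologically conjugate. Their actions on first homology have the same trace. Since $\tr L^n\neq0$, we get $\tr\gamma(w)=\tr\gamma'(w')$. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:BF}, $\Gamma$ is finite, and hence trivial.
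\end{proof}

\section{Minimizing the Bound of Petersen, Quas and Shin}

Let $\pi$ be a 1-block code on a 1-step SFT, and let $\nu$ be a fully supported ergodic measure on its range. By~\cite[Corollary 1]{pqs}, the number of ergodic measures of relative maximal entropy over $\nu$ is at most the number of preimages of any symbol. Let $m(\pi)$ be the least number of preimages of a symbol, taken over all conjugate triples $(\wt X,\wt Y,\wt\pi)$ with $\wt X$ 1-step and $\wt\pi$ 1-block. This is the minimum discussed in~\cite[Sections 1 and 5]{AQ}, where it is shown to be at least the class degree.

\begin{thm}\label{thm:min}
No algorithm decides whether $m(\pi)=1$, even for codes of class degree one from a mixing SFT onto a full shift.
\end{thm}

\begin{proof}
Let $C_1,\dots,C_t$ be $3\times3$ integer matrices, where we may assume $t\geq2$. Choose $\kappa$ so that all the $6\times6$ matrices $\Lambda_a=\kappa J+C_a\otimes\Delta$ are positive. Let $X$ be the edge shift on six vertices with $(\Lambda_a)_{ij}$ edges labeled $a$ from $i$ to $j$. Let $\pi$ be the code onto the full $t$-shift $Y$ which reads the labels. As in Proposition~\ref{prop:full}, it has class degree one. Write $C_w$ and $\Lambda_w$ for the products along a word $w$. By Theorem~\ref{thm:paterson}, it is enough to show that $m(\pi)=1$ if and only if $C_w=0$ for some $w$.

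Suppose that in some conjugate triple, with $\wt X$ 1-step and $\wt\pi$ 1-block, a symbol has just one preimage. Take a point of $\wt Y$ of period $n$ containing that symbol, and let $w^\infty$, with $|w|=n$, be the corresponding point of $Y$. All preimages in $\wt X$ pass through one symbol every $n$ steps. So the number of them fixed by $\sigma^{jn}$ is $c^j$ for some $c$. Hence $\tr\Lambda_w^j=c^j$ for all $j\geq1$, and $\Lambda_w$ has just one non-zero eigenvalue, counted with multiplicity. By~\eqref{eq:product}, $C_w$ is nilpotent, so $C_{www}=0$.

Conversely, suppose $C_w=0$. Let $a$ and $b$ be distinct symbols, and let $u=a^rbwab^r$ with $r>|w|+1$. Two occurrences of $u$ cannot overlap. By~\eqref{eq:product}, $\Lambda_u=cJ$ for some $c$. So a path labeled $u=u_1\cdots u_n$ can be specified by its initial vertex $i$, its terminal vertex $j$ and a number $p\in\{1,\dots,c\}$, and these three may be chosen freely.

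Recode $X$ by replacing each path labeled $u$ with the block of new symbols
\[
(u_1,i,p),\ *,\ u_3,\ \dots,\ u_{n-1},\ (u_n,j).
\]
Recode $Y$ by replacing the second letter of each occurrence of $u$ with a new symbol $\star$. This gives a conjugate triple $(\bar X,\wt Y,\bar\pi)$ in which $\bar\pi$ is 1-block and $*$ is the only preimage of $\star$. Two points of $\bar X$ with $*$ at the same coordinate can be spliced there, since $i$, $p$ and $j$ are free and occurrences of $u$ do not overlap.

The shift $\bar X$ is $s$-step for some $s$. Replace each coordinate by the block of $s+1$ symbols ending there, and if this block contains $*$, delete everything before the last $*$. The result is a conjugate shift $\wt X$. If two of its points agree at one coordinate, then the underlying points of $\bar X$ agree on a block which has length $s+1$ or begins with $*$, so they can be spliced. Hence $\wt X$ is 1-step. Applying $\bar\pi$ to the last letter of each block is a 1-block code onto $\wt Y$, and the only preimage of $\star$ is the one-letter block $*$. So $m(\pi)=1$.
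\end{proof}

\section{Open Questions}

The fibres of our codes carry a linear representation of a product of two non-abelian free groups, and this is the source of the undecidability. It is absent in two classical cases. For a finite-to-one code, the matrices which count lifts of paths form a finite semigroup. For block isomorphism of Markov chains~\cite{PT}, the labels are transition probabilities and commute. We do not know whether conjugacy is decidable in either case. The second contains the problem of Williams for irreducible SFTs, by taking measures of maximal entropy.

Our argument also depends on the freedom to recode the range, since the conjugacy $\psi$ of Theorem~\ref{thm:yes} has to be found by solving an equation in $\Z G$. We expect the theorem of Kim and Roush to survive when this freedom is removed.

\begin{conj}
There is an algorithm which decides, given factor codes $\pi:X\to Y$ and $\pi':X'\to Y$ from SFTs onto the same full shift, whether for all large $q$ there is a conjugacy $\phi:(X,\sigma^q)\to(X',\sigma^q)$ with $\pi'\phi=\pi$.
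\end{conj}

\end{document}
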